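\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Law}{\operatorname{Law}}

\keywords{large deviations, loss networks, alternative routing, entropy, graphon, relay}
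\subjclass[2020]{Primary 60F10; secondary 60K35, 90B15}

\begin{document}
\title{Large deviations in capacity-constrained networks of arbitrary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study networks of relays with finite capacity in which each transmitter inspects a few relays and is either served by some of them or frustrated. We show that the large deviations of the space-time measure of transmitters are governed by a deterministic control problem, uniformly over all geometries in which any two relays share little traffic. For dynamic alternative routing on the complete graph, this yields a large deviation principle with a graphon rate function. The exchangeable approximation of this network, which is exact for the law of large numbers, gives the wrong exponents. We also obtain large deviation principles on expanders and for Euclidean networks with vanishing range.
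\end{abstract}
\maketitle

\section{Introduction and main results}
This paper is about loss networks in which \emph{transmitters} compete for the channels of many \emph{relays}. An arriving transmitter inspects a short list of relays. Depending on their occupancies, it either holds a channel on some of them for a random time or becomes \emph{frustrated}. The geometry of the network determines which lists occur. We identify the exponential order of the probabilities of rare events for the space-time measure of transmitters. We do so for all geometries at once, provided that any two relays rarely appear on the same list.

\medskip
Hirsch, Jahnel and Patterson~\cite{HJP} set out to bring geometry into the large deviation theory of capacity-constrained networks, which had been developed in a mean-field setting~\cite{GM1,GM2}. They proved a large deviation principle (LDP) for relays of capacity one that are selected through a fixed spatial kernel, and~\cite{HJ} added finite holding times. With a fixed kernel, finitely many spatial averages describe the network to any given precision. This fails in two basic examples. In a dense wireless network, a transmitter reaches only a vanishing fraction of the relays. In the fully connected telephone network of Gibbens, Hunt and Kelly~\cite{GHK}, a link interacts only with the links that share a node with it. These examples lead to the following questions.
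\begin{center}
\emph{Which variational problem governs rare events in a network of general geometry?}\\
\emph{When may the geometry be ignored, and in which direction is the error otherwise?}
\end{center}

\medskip
We now describe the model. Fix a list length $k\ge1$, a capacity $C\ge1$, a horizon $T>0$, a holding-time law $G$ on $(0,\infty]$, a compact metric space $W$ of transmitter locations and a number $D\ge1$. All constants may depend on these parameters. Put $[k]=\{1,\dots,k\}$. A \emph{policy} is a map $\pi$ that assigns to each occupancy vector $n\in\{0,\dots,C\}^k$ a set $\pi(n)\subset\{l\in[k]:n_l<C\}$. Let $\Pi$ be the finite set of policies.

A \emph{network} $\NN$ consists of a standard Borel probability space $(Y,w)$ of relays and a measure $\ka$ on the space $E=W\times\Pi\times Y^k$ of request types $e=(x_e,\pi_e,e_1,\dots,e_k)$. We require that for each $l\in[k]$ there are kernels $\ka_{l,i}$, concentrated on $\{e_l=i\}$, with
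\[
\ka=\int w(\d i)\,\ka_{l,i}\qquad\text{and}\qquad\sum_{l}\ka_{l,i}(E)\le D\quad\text{for all }i\in Y.
\]
Thus each relay is inspected at rate at most $D$. A \emph{request} is a triple $z=(e,t,\tau)$ of a type, an arrival time $t\in(0,T]$ and a holding time. We put $\mu(\d z)=\ka(\d e)\,\d t\,G(\d\tau)$ and define $\mu_{l,i}$ from $\ka_{l,i}$ in the same way.

The network is \emph{finite} if $Y$ has $N<\infty$ elements, $w$ is uniform and $e_1,\dots,e_k$ are $\ka$-a.e.\ distinct. In a finite network, the requests form a Poisson point process with intensity $N\mu$, and all relays are initially idle. A request that finds the occupancies $n$ at $e_1,\dots,e_k$ holds one channel on each $e_l$ with $l\in\pi_e(n)$ during $[t,t+\tau)$. It is frustrated if $\pi_e(n)=\emptyset$. We study the random measure
\[
\Gamma=\frac1N\sum_{\text{requests}}\delta_{(x_e,\,t,\,\pi_e(n))}\qquad\text{on }V=W\times[0,T]\times2^{[k]}.
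\]
Its restriction to the mark $\emptyset$ is the measure of frustrated transmitters. The space $\MM$ of finite measures on $V$ carries the bounded Lipschitz distance, which metrizes weak convergence. We write $A^\delta$ for the open $\delta$-neighborhood of $A\subset\MM$ and $B_\delta(\gamma)$ for open balls. The total variation norm is $\|\nu\|=\sup_{|f|\le1}\nu(f)$.

A network is \emph{admissible} if it satisfies one of the following conditions.
\begin{enumerate}
\item[(A1)] \emph{Direct access.} We have $\ka_{1,i}(E^{\mathsf{dir}})\ge1/D$ for all $i$, where $E^{\mathsf{dir}}$ is the set of types with $\pi_e(n)=\{1\}$ whenever $n_1<C$.
\item[(A2)] \emph{Fixed routing.} For $\ka$-a.e.\ $e$, if $\pi_e(n)\ne\emptyset$ and $n'\le n$, then $\pi_e(n')=\pi_e(n)$.
\end{enumerate}
Condition (A1) asks that each relay has some transmitters that take it whenever it has a free channel. Their overflow and all other traffic may be routed arbitrarily, for instance with retrials, load balancing or trunk reservation. Finally, the \emph{overlap} of a finite network is
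\[
\eta(\NN)=\frac1N+\max_{i\ne j}\sum_{l\ne l'}\ka_{l,i}(e_{l'}=j).
\]

\subsection{Large deviations for arbitrary geometry}
The \emph{history} of a relay is the counting measure $\omega$ of the end times $t+\tau$ of the calls that it has accepted so far. Let $\Omega$ be the space of finite counting measures on $(0,\infty]$, and let $n_t(\omega)=C\wedge\omega((t,\infty])$ be the occupancy at time $t$. For $\bo\in\Omega^k$, we apply $n_t$ componentwise.

A \emph{plan} consists of a measurable \emph{tilt} $\la(z,\bo)\ge0$ and a kernel of laws $P_{i,t}$ on $\Omega$ with the following two properties. First, writing $P_{e,t}=\bigotimes_lP_{e_l,t}$ and $\ell(x)=x\log x-x+1$, the \emph{cost}
\[
h=\int\mu(\d z)\int P_{e,t}(\d\bo)\,\ell(\la(z,\bo))
\]
is finite. Second, for $w$-a.e.\ $i$, all $t$ and all bounded measurable $f$,
\begin{equation}\label{fwd}
P_{i,t}(f)=f(0)+\sum_l\int_{s\le t}\mu_{l,i}(\d z)\int P_{e,s}(\d\bo)\,\la(z,\bo)\,\nabla_lf(z,\bo),
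\end{equation}
where $z=(e,s,\tau)$ and $\nabla_lf(z,\bo)=\one\{l\in\pi_e(n_s(\bo))\}\,(f(\omega_l+\delta_{s+\tau})-f(\omega_l))$. In words, the rate of a request is multiplied by a factor that depends on the histories of the inspected relays, and these histories are treated as independent. The \emph{outcome} $\gamma\in\MM$ of the plan is given by
\[
\gamma(f)=\int\mu(\d z)\int P_{e,t}(\d\bo)\,\la(z,\bo)\,f\big(x_e,t,\pi_e(n_t(\bo))\big).
\]
Let $I_\NN(A)$ be the infimum of the costs of plans with outcome in $A$, and put $\bar I_\NN(\gamma)=\sup_{\delta>0}I_\NN(B_\delta(\gamma))$. For a finite network, let $J_\NN(A)=-N^{-1}\log\P(\Gamma\in A)$. The main result says that $I_\NN$ and $J_\NN$ nearly coincide.

\begin{theorem}\label{main}
For all $\delta,M>0$ there is $\eta_0>0$ such that, for every admissible finite network with $\eta(\NN)\le\eta_0$ and every Borel set $A\subset\MM$,
\begin{enumerate}
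\item $I_\NN(A^\delta)\le J_\NN(A)+\delta$ if $J_\NN(A)\le M$, and
\item $J_\NN(A^\delta)\le I_\NN(A)+\delta$ if $I_\NN(A)\le M$.
\end{enumerate}
\end{theorem}

No convergence, regularity or expansion of the geometry is assumed, and the overlap may vanish arbitrarily slowly. Up to a time change, the model of~\cite{HJP} is a case with $k=C=1$ and $G=\delta_\infty$.

Neither hypothesis can be dropped. Take $k=2$, $C=1$ and $G=\delta_\infty$. If the relays form disjoint pairs, each requested as a whole at rate one, then a relay is idle with probability $\exp(-t)$. The plan of cost zero predicts $1/(1+t)$ instead. Next, let the two relays be chosen uniformly, and accept a request, on the first relay, only if that relay is idle and the second is busy. Then no call is ever accepted. Yet the plan in which a relay is busy with probability $t/(2T)$ needs only a tilt of order $1/t$ and has finite cost. The second example is an instance of the escape from vanishing rates studied in~\cite{AAPR}, and it indicates the main difficulty: under unbounded tilts, a few requests can change the fate of a macroscopic number of relays.

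Path LDPs for interacting jump processes are known under complete interaction~\cite{DRW}, on block-structured graphs~\cite{DSZ} and on sparse random graphs with a limiting spatial structure~\cite{Mac}. For load balancing on general graphs of large degree, laws of large numbers are known~\cite{RM}. Theorem~\ref{main} is a dynamical counterpart of the mean-field approximations for Gibbs measures in~\cite{BM,CD,JKR}. It concerns a finite horizon, and it does not cover networks in which a relay has a bounded number of partners.

\subsection{Large deviations without geometry}
Suppose that $W$ is a single point. A network is \emph{balanced}, with traffic $\varpi$, if $\ka_{l,i}(\pi_e=\pi)=\varpi(\pi)$ for all $l,i,\pi$. The simplest example is the network $\OO$ in which $Y$ is a single point. Its plans are the controls of one nonlinear Markov process. The \emph{discrepancy} of a balanced network is
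\[
\disc(\NN)=\max_\pi\sup_{f_1,\dots,f_k:Y\to[0,1]}\Big|\int\ka(\d e)\one\{\pi_e=\pi\}\prod_lf_l(e_l)-\varpi(\pi)\prod_lw(f_l)\Big|.
\]
All LDPs below are in $\MM$, and their speed is the number $N$ of relays.

\begin{theorem}\label{bal}
Let $\NN_m$ be admissible balanced finite networks with the same traffic and $\eta(\NN_m)\to0$. Then $\Gamma$ satisfies the large deviation lower bound with rate function $\bar I_\OO$. If also $\disc(\NN_m)\to0$, then $\Gamma$ satisfies the LDP with good rate function $\bar I_\OO$.
\end{theorem}

Hence, on the exponential scale, geometry can only make a rare event more likely. The discrepancy vanishes for the \emph{exchangeable} networks, in which the list is a uniform tuple of distinct relays. These include the star-shaped loss network. For its link trajectories, Graham and M\'el\'eard proved an upper bound in general~\cite{GM1} and an LDP for capacity one~\cite{GM2}. For $\Gamma$, Theorem~\ref{bal} gives both bounds at every capacity. By the expander mixing lemma, the same rate function applies if $k=2$ and the list is a uniform oriented edge of a $d$-regular graph whose nontrivial eigenvalues are $o(d)$, however slowly $d$ grows.

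\subsection{Large deviations for alternative routing}
In the network $\DD_m$ of~\cite{GHK}, the relays are the $N=\binom m2$ links of the complete graph on $\{1/m,\dots,m/m\}$. Here $k=3$ and $W=[0,1]^2$, and $\ka$ is $\theta>0$ times the law of
\begin{equation}\label{dar}
\big((u_1,u_2),\ \pi,\ \{u_1,u_2\},\ \{u_1,u_3\},\ \{u_3,u_2\}\big)
\end{equation}
for a uniform triple of distinct nodes. For a fixed trunk reservation parameter $0\le s_0<C$, the policy is $\pi(n)=\{1\}$ if $n_1<C$, it is $\pi(n)=\{2,3\}$ if $n_1=C$ and $n_2,n_3<C-s_0$, and it is $\pi(n)=\emptyset$ otherwise. Let $\DD$ be the network defined by~\eqref{dar} with $u_1,u_2,u_3$ independent and uniform on $[0,1]$. In a plan for $\DD$, the map $\{u_1,u_2\}\mapsto P_{\{u_1,u_2\},t}$ is a graphon whose values are laws of histories.

\begin{theorem}\label{graphon}
In the networks $\DD_m$, the measure $\Gamma$ satisfies the LDP with good rate function $\bar I_\DD$.
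\end{theorem}

Most work on this model replaces the triangles by uniform triples of links; see~\cite{OT} for an account. This is known not to change the law of large numbers~\cite{CH,GM93}. We are not aware of an earlier LDP that keeps the triangles. The next result shows that they change the exponents, much as symmetry is broken in dense random graphs~\cite{CV}.

\begin{theorem}\label{light}
Fix $a>0$. Let $p=1$ for the networks $\DD_m$, and $p=2$ for the exchangeable networks with the same policy and the same $\theta$. As $\theta\downarrow0$, the lower and upper limits in $N$ of
\[
-N^{-1}\log\P(\text{at least $aN$ transmitters are frustrated})
\]
are both equal to $a\log\frac1\theta+pa\log\log\frac1\theta+O(1)$.
\end{theorem}

Thus, in light traffic, the exchangeable approximation underestimates the probability of mass frustration by a factor that is exponential in $m^2$. The cheaper scenario is localized: all links at a few nodes become full.

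\subsection{Large deviations with vanishing range}
Let $W$ be the flat unit torus in dimension $d$. Fix a continuous density of transmitters $\rho>0$ on $W$ and a continuous probability density $g$ on $\mathbb R^d$ with compact support, and put $g_r=r^{-d}g(\cdot/r)$. Let $\varpi$ be a law on $\Pi$ that either charges a direct policy as in (A1) or is supported on policies as in (A2). Let $r_N\to0$. We place $N$ relays $y_i\in W$ and assume that $W$ has a measurable partition into cells $A_i$ of volume $1/N$ such that all points of $A_i$ are within distance $s_N=o(r_N)$ of $y_i$. For relays on a lattice this just means that $Nr_N^d\to\infty$.

In the network $\EE_N$, transmitters arrive with intensity $N\rho(x)\,\d x\,\d t$ and draw their policy from $\varpi$. A transmitter at $x$ selects a list of distinct relays with probability proportional to $\prod_lg_{r_N}(x-e_l)$. For small $r$, let $\CC_r$ be the network on $Y=W$, with $w$ the Lebesgue measure and
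\[
\ka(\d e)=\rho(x)\,\d x\,\varpi(\d\pi)\prod_lg_r(x-e_l)\,\d e_l .
\]

\begin{theorem}\label{euclid}
In the networks $\EE_N$, the measure $\Gamma$ satisfies the LDP with good rate function $I(\gamma)=\sup_{\delta>0}\liminf_{r\downarrow0}I_{\CC_r}(B_\delta(\gamma))$. In particular, the rate function depends neither on the relay positions nor on the sequence $(r_N)$.
\end{theorem}

Section~\ref{s2} reduces Theorem~\ref{main} to three propositions, which are proved in Section~\ref{s3}. Sections~\ref{s4} and~\ref{s5} are arranged in the same way for Theorems~\ref{bal}--\ref{euclid}.

\section{Proof of Theorem~\ref{main}}\label{s2}
Conditioning on a rare event tilts the request process in a way that may depend on the whole network. We first condition a little further, so that the relays on a typical list become nearly independent. For this we adapt the pinning lemma of~\cite{Mon,RT}; see~\cite{BH} for graphs of large degree and~\cite{JKR} for its use in mean-field approximation. The central step then removes the remaining dependence and bounds the tilt. We cannot simply truncate the tilt at a level $L$, since this creates errors of order $1/\log L$, which Gronwall's inequality amplifies by a factor exponential in $L$. Instead, we replace the calls with a large tilt by calls that involve a single relay. Errors cannot travel along such calls. Once the tilt is bounded, a change of measure gives the lower bound.

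\subsection{Correlated plans}
A \emph{correlated plan} consists of a kernel of laws $q_{i,t}$ on $\Omega$ and a probability kernel $\varrho_z(\d\la,\d\bo)$ on $[0,\infty)\times\Omega^k$. We require that the law $q_{e,t}$ of $\bo$ under $\varrho_z$ does not depend on $\tau$ and has marginals $q_{e_l,t}$. We also require that the cost is finite and that $q$ solves~\eqref{fwd}. Here and in the definitions of cost and outcome, the pair $(\la,\bo)$ is now integrated against $\varrho_z$. Every plan is a correlated plan.

Given $K\ge1$, cut $(0,T]$ into left-open slots $\mathsf T_1,\dots,\mathsf T_K$ of length $T/K$, and put $\mathsf T_{K+1}=(T,\infty]$. The \emph{rounded history} is $\bar\omega=(\omega(\mathsf T_j))_{j\le K+1}$. Let $\bar q_{i,t}$ and $\bar q_{e,t}$ be the laws of the rounded histories, and put
\[
\dep_K=\int\ka(\d e)\int_0^T\d t\,\Big\|\bar q_{e,t}-\bigotimes_l\bar q_{e_l,t}\Big\|.
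\]

\begin{proposition}\label{cond}
For all $K\ge1$ and $\e,M>0$ there is $\eta_0>0$ with the following property. In a finite network with $\eta\le\eta_0$, let $F$ be an event with $\P(F)\ge\exp(-MN)$. Then there are an event $F'\subset F$ and a correlated plan with outcome $\E[\Gamma\mid F']$, cost at most $-N^{-1}\log\P(F)+\e$, and $\dep_K\le\e$.
\end{proposition}

\subsection{Bounded tilts}
The next result applies to all networks, finite or not.

\begin{proposition}\label{reg}
For all $\delta,M>0$ there are $L_*,K,\e>0$ with the following property. In an admissible network, consider a correlated plan with cost $h\le M$, outcome $\gamma$ and $\dep_K\le\e$. Then there is a plan with tilt at most $L_*$, cost at most $h+\delta$, and outcome $\gamma'$ such that $\|\gamma'-\gamma\|\le\delta$.
\end{proposition}

\begin{proposition}\label{sim}
For all $\delta,L>0$ there is $\eta_0>0$ such that, in every finite network with $\eta\le\eta_0$, every plan with tilt at most $L$, cost $h$ and outcome $\gamma$ satisfies $J_\NN(B_\delta(\gamma))\le h+\delta$.
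\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
For (2), take a plan with outcome in $A$ and cost at most $I_\NN(A)+\delta/3$. It has $\dep_K=0$. Apply Proposition~\ref{reg} and then Proposition~\ref{sim}, both with $\delta/3$.

For (1), assume $\delta\le1$. The number of requests is Poisson with mean at most $NDT$, so
\begin{equation}\label{tight}
\P(\Gamma(V)>R)\le\exp(-N(R-2DT)).
\end{equation}
Take $R=M+2DT+1$ and cover the compact set $\{\gamma:\gamma(V)\le R\}$ by $n_0$ closed balls of radius $\delta/4$. One of these balls, say $B$, satisfies $\P(\Gamma\in A\cap B)\ge\P(\Gamma\in A)/(2n_0)$. For small $\eta_0$ we have $N^{-1}\log(2n_0)\le\delta/4$. Let $K$ and $\e\le\delta/4$ be given by Proposition~\ref{reg} for $\delta/4$ and $M+1$. Proposition~\ref{cond} with $F=\{\Gamma\in A\cap B\}$ yields a correlated plan with $\dep_K\le\e$ and cost at most $J_\NN(A)+\delta/2$. By convexity its outcome lies in $B$, and hence within distance $\delta/2$ of $A$. Proposition~\ref{reg} turns it into a plan with outcome in $A^\delta$ and cost at most $J_\NN(A)+\delta$.
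\end{proof}

\section{Proofs of supporting results for Theorem~\ref{main}}\label{s3}
We begin with facts that are used throughout. For $f\ge0$,
\begin{equation}\label{load}
\int\ka(\d e)\sum_lf(e_l)\le D\,w(f).
\end{equation}
We have $x\le\ell(x)+2$ for $x\ge0$, and $x\le\frac12x\log x\le\ell(x)$ for $x\ge8$. Consider a correlated plan of cost at most $M$, and put $\nu(\d z,\d\la,\d\bo)=\mu(\d z)\varrho_z(\d\la,\d\bo)$. Then, for $L\ge8$,
\begin{equation}\label{ui}
\int\la\,\d\nu\le M':=M+2DT\qquad\text{and}\qquad\int\la\one\{\la>L\}\,\d\nu\le\frac{2M}{\log L}.
\end{equation}
By~\eqref{fwd}, the expected number of calls accepted by relay $i$, averaged over $w$, is at most $kM'$.

A tilt $\la\le L$ determines a solution of~\eqref{fwd}. Indeed, write the equation as $\dot P_t=\mathcal V_t(P_t)$. On probability kernels, $\mathcal V_t$ is Lipschitz for the norm $\sup_i\|\cdot\|$, has total mass zero and satisfies $\mathcal V_t(P)+LD\,P\ge0$. Hence the Picard iteration for
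\begin{equation}\label{picard}
P_t=\exp(-LDt)\delta_0+\int_0^t\exp(-LD(t-s))\big(LD\,P_s+\mathcal V_s(P_s)\big)\,\d s
\end{equation}
stays among probability kernels and converges. By~\eqref{load} and Gronwall's inequality, the solution is unique up to $w$-null sets. We always use the version that solves~\eqref{fwd} for every $i$.

We also use Girsanov's theorem for point processes~\cite{Jac,Leo} in the following form. If $\Q\ll\P$, then under $\Q$ the request process has intensity $N\la(z)\mu(\d z)$ for a predictable $\la\ge0$, and
\begin{equation}\label{girs}
H(\Q|\P)=N\,\E_\Q\int\ell(\la(z))\,\mu(\d z).
\end{equation}
Conversely, every bounded predictable $\la$ arises from some $\Q\ll\P$.

\subsection{Pinning and proof of Proposition~\ref{cond}}
\begin{lemma}\label{pin}
Let $S$ be a finite set and $\e>0$. If the overlap of a finite network is small enough, then the following holds for all $S$-valued random variables $(Z_i)_{i\in Y}$. There is an event $F''$ of probability at least $\exp(-\e N)$ such that
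\[
\int\ka(\d e)\Big\|\Law\big((Z_{e_l})_l\mid F''\big)-\bigotimes_l\Law(Z_{e_l}\mid F'')\Big\|\le\e.
\]
\end{lemma}
\begin{proof}
Let $R\ge2$ be an integer. Let $U'_1,\dots,U'_R$ be independent random subsets of $Y$, each containing every relay independently with probability $R^{-2}$, and put $U_r=U'_1\cup\dots\cup U'_r$. Entropies are computed for fixed sets, and $\mathsf E$ denotes the average over the sets. The differences $\Delta_{i,r}=H(Z_i|Z_{U_r})-H(Z_i|Z_{U_{r+1}})$ are nonnegative, and their sum over $r$ is at most $\log|S|$. So we can fix $0\le r<R$ with $\int w(\d i)\,\mathsf E\Delta_{i,r}\le R^{-1}\log|S|$.

Write $e\setminus l=\{e_{l'}:l'\ne l\}$, and let $\iota_{e,l}$ be the mutual information of $Z_{e_l}$ and $Z_{e\setminus l}$ given $Z_{U_r}$. If $e\setminus l\subset U'_{r+1}$, then $\iota_{e,l}\le\Delta_{e_l,r}$. This inclusion has probability $R^{2-2k}$ and is independent of $U_r$. Therefore
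\[
\mathsf E\int\ka_{l,i}(\d e)\,\iota_{e,l}\le\mathsf E[X_{l,i}\Delta_{i,r}],\qquad\text{where }X_{l,i}=R^{2k-2}\ka_{l,i}(e\setminus l\subset U'_{r+1}).
\]
The mean of $X_{l,i}$ is $\ka_{l,i}(E)$. Two lists contribute to its variance only if they share a relay other than $i$, so the variance is at most $R^{4k-4}kD\eta$. Since also $H(Z_{U_r})\le|U_r|\log|S|$, we obtain
\[
\mathsf E\Big[\frac{H(Z_{U_r})}N+\int\ka(\d e)\sum_l\iota_{e,l}\Big]\le\log|S|\Big(\frac{1+D}R+kR^{2k-2}\sqrt{kD\eta}\Big).
\]
Choosing first $R$ and then $\eta$, we can make the right-hand side as small as we like.

By the chain rule, $\sum_l\iota_{e,l}$ bounds the average, over the values $\zeta$ of $Z_{U_r}$, of the relative entropy of $\Law((Z_{e_l})_l\mid Z_{U_r}=\zeta)$ with respect to the product of its marginals. Moreover, $H(Z_{U_r})$ is the average of minus the log-probability of $\{Z_{U_r}=\zeta\}$. Both quantities are nonnegative. Hence there are a set $U_r$ and a value $\zeta$ for which the $\ka$-integral of the first and $N^{-1}$ times the second are both small. Take $F''=\{Z_{U_r}=\zeta\}$ and apply the inequalities of Pinsker and Cauchy--Schwarz.
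\end{proof}

\begin{proof}[Proof of Proposition~\ref{cond}]
Assume $\e\le1$. Fix an integer $B$ and cut $(0,T]$ into $B$ equal intervals. For each of the first $B$ calls accepted by relay $i$, let $Z_i$ record the interval in which it starts and the slot $\mathsf T_j$ in which it ends. Apply Lemma~\ref{pin} with some $\e'\le\e$ under $\P(\cdot\mid F)$, and put $F'=F\cap F''$ and $\Q=\P(\cdot\mid F')$. Then $H(\Q|\P)=-\log\P(F')\le-\log\P(F)+\e N$.

Let $\la$ be as in~\eqref{girs}, and let $\omega_i(t)$ be the history of relay $i$. Under $\Q$, let $q_{i,t}$ be the law of $\omega_i(t-)$ and $\varrho_z$ the law of $(\la(z),(\omega_{e_l}(t-))_l)$. We have $N\ka(\d e)\one\{e_l=i\}=\ka_{l,i}(\d e)$, so compensating the jumps of $f(\omega_i(t))$ gives~\eqref{fwd}. Thus we have a correlated plan with cost $H(\Q|\P)/N\le M+1$ and outcome $\E_\Q\Gamma$.

For each $t$, the rounded history $\bar\omega_i(t-)$ equals a fixed function of $Z_i$, unless $i$ accepts more than $B$ calls in total or accepts a call in the interval that contains $t$. Integrated over $t$ and averaged over $i$, this exception has $\Q$-probability at most $2Tk(M'+1)/B$. Together with~\eqref{load}, this gives $\dep_K\le T\e'+8DTk(M'+1)/B$. It remains to choose $B$ large and $\e'$ small.
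\end{proof}

\subsection{Proof of Proposition~\ref{reg}}
Fix $\vt\in(0,1/64)$. We construct a plan whose errors tend to zero with $\vt$, uniformly for given $M$.

\medskip\noindent\emph{Step 1: two levels.} Let $R=\lceil M/\vt\rceil$ and $L_0=\max\{8,2D^2,\exp(2M/\vt)\}$. Choose $L_0<L_1<\dots<L_R$ recursively, so that
\begin{equation}\label{levels}
\ell(L_r)\cdot2DT\exp(4kDTL_r)\cdot\frac{4kM}{\log L_{r+1}}\le\frac\vt2.
\end{equation}
These numbers do not depend on the network or on the correlated plan. By the pigeonhole principle, there is $r<R$ such that $L=L_r$ and $L'=L_{r+1}$ satisfy
\begin{equation}\label{mid}
\int\ell(\la)\one\{L<\la\le L'\}\,\d\nu\le\vt.
\end{equation}

\medskip\noindent\emph{Step 2: averaged rates.} Let $j(z)$ be the index of the slot that contains $t+\tau$, and put $G_t(j)=G(\{\tau:t+\tau\in\mathsf T_j\})$. A rounded history $\sigma$ is \emph{clear} at time $t$ if it has no end time in the slot containing $t$. If $\bar\omega$ is clear, then $n_t(\omega)$ is a function $\bar n_t(\bar\omega)$ of the rounded history. Let $\mathsf X$ be the set on which some $\bar\omega_l$ is not clear. A call makes its relay unclear for a time of at most $T/K$. So~\eqref{fwd} and~\eqref{load} give
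\begin{equation}\label{unclear}
\nu(\mathsf X)\le kDTM'/K.
\end{equation}

Let $a(e,t,j,\bs)\in[0,L]$ be the conditional $\nu$-expectation of $\la\one\{\la\le L\}\one_{\mathsf X^c}$ given $e$, $t$, $j(z)=j$ and $(\bar\omega_l)_l=\bs$. For $\sigma$ clear at $t$, define $b_i(t,j,\sigma)$ by
\begin{multline}\label{bdef}
b_i(t,j,\sigma)\,G_t(j)\,\bar q_{i,t}(\sigma)=\sum_l\int\ka_{l,i}(\d e)\,G(\d\tau)\int\varrho_z(\d\la,\d\bo)\\
\la\,\one\{L<\la\le L',\ l\in\pi_e(n_t(\bo)),\ j(z)=j,\ \bar\omega_l=\sigma\}.
\end{multline}
Put $b_i=0$ if $\sigma$ is not clear or $G_t(j)\bar q_{i,t}(\sigma)=0$. Then $b_i$ is the integral of $\la\in(L,L']$ against a measure of mass at most $D$, and in particular $b_i\le DL'$. Moreover, $b_i>0$ implies that $\sigma$ is clear and $\bar n_t(\sigma)<C$.

Write $\partial_jf(\sigma)$ for the change of $f$ when one end time is added in slot $j$. For a kernel $p$ of laws of rounded histories, put $p_e=\bigotimes_lp_{e_l}$. For such $p$ and for a measure $v$ on rounded histories, let
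\begin{align*}
\mathcal A_{i,t}(p)(f)&=\sum_l\int\ka_{l,i}(\d e)\sum_{j,\bs}G_t(j)\,p_e(\bs)\,a(e,t,j,\bs)\one\{l\in\pi_e(\bar n_t(\bs))\}\,\partial_jf(\sigma_l),\\
(\mathcal B_{i,t}v)(f)&=\sum_{j,\sigma}G_t(j)\,v(\sigma)\,b_i(t,j,\sigma)\,\partial_jf(\sigma).
\end{align*}
Equation~\eqref{fwd} for $q$ now gives $\frac{\d}{\d t}\bar q_{i,t}=\mathcal A_{i,t}(\bar q_{\cdot,t})+\mathcal B_{i,t}\bar q_{i,t}+\xi_{i,t}$. The remainder $\xi$ has three sources: requests with $\la>L'$, requests with $\la\le L'$ in $\mathsf X$, and the replacement of $\bar q_{e,t}$ by a product in $\mathcal A$. Hence
\[
\int w(\d i)\int_0^T\|\xi_{i,t}\|\,\d t\le\Xi:=2k\Big(\frac{2M}{\log L'}+L'\nu(\mathsf X)+L\e\Big).
\]

\medskip\noindent\emph{Step 3: a stable equation.} Let $p$ solve
\begin{equation}\label{stable}
\tfrac{\d}{\d t}p_{i,t}=\mathcal A_{i,t}(p_{\cdot,t})+\mathcal B_{i,t}(p_{i,t}\wedge\bar q_{i,t}),\qquad p_{i,0}=\delta_0.
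\end{equation}
A solution among probability kernels exists by the argument for~\eqref{picard}. The minimum in~\eqref{stable} will be used to control the cost. The difference $u=\bar q-p$ has total mass zero and satisfies
\[
\dot u=\mathcal A(\bar q)-\mathcal A(p)+\mathcal Bu^++\xi.
\]
Thus $\frac{\d}{\d t}\|u_{i,t}\|=2\dot u_{i,t}(f)$ for a.e.\ $t$, where $f=\one\{u_{i,t}>0\}$. On the support of $u^+$ we have $f=1$ and hence $\partial_jf\le0$. It follows that $(\mathcal Bu^+)(f)\le0$, so the large rate $L'$ does not enter the stability estimate. By~\eqref{load}, the average $U_t=\int w(\d i)\|u_{i,t}\|$ satisfies
\[
U_t\le2\Xi+4kDL\int_0^tU_s\,\d s,\qquad\text{so that}\qquad U_t\le2\Xi\exp(4kDTL).
\]
Consequently,
\[
\Theta:=\int\ka(\d e)\int_0^T\|\bar q_{e,t}-p_{e,t}\|\,\d t\le\e+2DT\,\Xi\exp(4kDTL).
\]
By~\eqref{levels} and~\eqref{unclear}, we can now fix $K$ large and $\e$ small so that, whichever $r$ was selected,
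\[
\ell(L)\Theta\le\vt\qquad\text{and}\qquad L\,\nu(\mathsf X)\le\vt.
\]

Let $h_0$ and $\gamma_0$ be the cost and the outcome computed with the tilt $a$, the laws $p_{e,t}$ and the decisions $\pi_e(\bar n_t(\bs))$. We have $\ell\le\ell(L)$ on $[0,L]$ and $\ell(0)=1$. Jensen's inequality and~\eqref{ui} therefore give
\begin{equation}\label{low}
\begin{aligned}
h_0&\le\ell(L)\Theta+h+\nu(\la>L)+\nu(\mathsf X)\le h+3\vt,\\
\|\gamma_0-\gamma\|&\le L\Theta+\int\la\one\{\la>L\}\,\d\nu+L\,\nu(\mathsf X)\le3\vt.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 4: phantom calls.} Put $\tilde b_i=b_i\,(p_{i,t}\wedge\bar q_{i,t})/p_{i,t}$, with $0/0=0$. For each $i$, we construct a Markov process $(\omega_i,\omega_i')$ in $\Omega^2$, started at $(0,0)$. Let $\sigma$ be the rounding of $\omega_i+\omega_i'$. A \emph{genuine} call with holding time $\tau$ is added to $\omega_i$ at rate
\[
G(\d\tau)\sum_l\int\ka_{l,i}(\d e)\sum_{\bs:\,\sigma_l=\sigma}\ \prod_{l'\ne l}p_{e_{l'},t}(\sigma_{l'})\,a(e,t,j(z),\bs)\one\{l\in\pi_e(\bar n_t(\bs))\},
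\]
and a \emph{phantom} call is added to $\omega_i'$ at rate $G(\d\tau)\tilde b_i(t,j(z),\sigma)$. The law of $\sigma$ solves a linear equation with bounded rates. By~\eqref{stable}, $p_{i,t}$ solves the same equation, so the two coincide. By~\eqref{bdef} and~\eqref{mid}, the expected number of phantom calls, averaged over $i$, is at most $k\vt$.

\medskip\noindent\emph{Step 5: direct access.} Assume (A1). We realize the phantom calls as direct calls. Let $P_{i,t}$ be the law of $\omega_i+\omega_i'$ at time $t$, put $d_i=\ka_{1,i}(E^{\mathsf{dir}})\ge1/D$, and use the tilt $a+a'$, where
\[
a'(z,\bo)=\one\{e\in E^{\mathsf{dir}}\}\,\tilde b_{e_1}(t,j(z),\bar\omega_1)/d_{e_1}.
\]
Where $a>0$, all histories are clear and the decision is $\pi_e(\bar n_t)$. Where $a'>0$, the first relay has a free channel and the decision is $\{1\}$. Hence~\eqref{fwd} holds. The tilt is at most $L_*=(1+D^2)L_R$, and the outcome is within $k\vt$ of $\gamma_0$ in total variation.

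By convexity of $\ell$, we have $\ell(a+a')\le\ell(a)+\chi(a')$ with $\chi(y)=y\log(L+y)$. The function $\chi$ is convex and increasing, and $\chi(0)=0$. Therefore
\[
p_{i,t}\,d_i\,\chi(\tilde b_i/d_i)\le\bar q_{i,t}\,d_i\,\chi(b_i/d_i)\le\bar q_{i,t}\,D^{-1}\chi(Db_i).
\]
Recall that $b_i=\int\la\,\d\beta$ for a measure $\beta$ on $(L,L']$ of mass at most $D$. Jensen's inequality and $L\ge2D^2$ give
\[
D^{-1}\chi(Db_i)\le\int\la\log(L+D^2\la)\,\d\beta\le2\int\la\log\la\,\d\beta\le4\int\ell(\la)\,\d\beta.
\]
Multiply by $G_t(j)\bar q_{i,t}(\sigma)$, sum over $j$ and $\sigma$, and integrate over $i$ and $t$. By~\eqref{mid}, the cost of the plan is at most $h_0+4k\vt$. In view of~\eqref{low}, this proves the proposition under (A1).

\medskip\noindent\emph{Step 6: fixed routing.} Assume (A2). We erase the phantom calls, and let $P_{i,t}$ be the law of $\omega_i$ at time $t$. For a request $z$, take independent pairs $(\omega_l,\omega_l')$ with the time-$t$ laws of the processes at $e_l$, and let $\bs$ be the roundings of their sums. Let $F$ be the event that $\pi_e(n_t(\bo))=\pi_e(\bar n_t(\bs))$, and use the tilt $\E[a\one_F\mid\bo]\le L$.

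If $a>0$, then $n_t(\bo)\le\bar n_t(\bs)$. By (A2), on $\{a>0\}\setminus F$ the decision $\pi_e(\bar n_t(\bs))$ is empty and some $\omega_l'$ is nonzero. The first fact shows that the factor $\one_F$ removes no genuine call, so~\eqref{fwd} holds. The second fact and~\eqref{load} show that $\int\mu(\d z)\,\P(a>0,F^c)\le kDT\vt$. By Jensen's inequality, the cost is at most $h_0+kDT\vt$. Splitting according to whether $a\le\vt^{-1/2}$, we find that the outcome differs from $\gamma_0$ by at most
\[
\int\mu(\d z)\,\E[a\one_{F^c}]\le kDT\vt^{1/2}+\frac{4h_0}{\log(1/\vt)}.
\]
Together with~\eqref{low}, this completes the proof.\qed

\subsection{Proof of Proposition~\ref{sim}}
It suffices to consider a sequence of networks with $\eta\to0$, and of plans with tilts at most $L$, and to show that $J_\NN(B_\delta(\gamma))\le h+o(1)$. Write $\omega_e(t)=(\omega_{e_l}(t))_l$. Let $\Q$ be the law under which requests have intensity $N\la(z,\omega_e(t-))\mu(\d z)$. We first prove propagation of chaos under $\Q$; for the untilted complete graph, compare~\cite{GM93}. Put
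\[
\e_j(t)=\max_{U\subset Y,\,|U|=j}\Big\|\Law_\Q\big((\omega_i(t))_{i\in U}\big)-\bigotimes_{i\in U}P_{i,t}\Big\|.
\]
Compare the evolution equations of these two laws. In both, the lists that meet $U$ more than once have total rate at most $Lj^2\eta$. A list that meets $U$ exactly once contributes the same function of $j+k-1$ histories to both equations. This function is integrated against the joint law in the first equation and against the product in the second. Hence
\[
\e_j(t)\le\e_j(s)+\int_s^t\big(2LDj\,\e_{j+k-1}(s')+4Lj^2\eta\big)\,\d s'.
\]
Let $\bar\e_j\le2$ be the upper limit along the sequence, and suppose that $\bar\e_j(s)=0$ for all $j$. By Fatou's lemma and iteration, for every $n$,
\[
\bar\e_j(t)\le2\,\frac{(2LD(t-s))^n}{n!}\prod_{i<n}(j+ik).
\]
This tends to zero with $n$ if $2LDk(t-s)<1$. Starting at $s=0$ and taking finitely many steps, we obtain $\bar\e_j\equiv0$ on $[0,T]$.

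Let $\psi(z,\bo)$ be bounded uniformly along the sequence. For fixed $t$, the second moment of
\[
\int\ka(\d e)\,G(\d\tau)\big(\psi(z,\omega_e(t-))-P_{e,t}(\psi(z,\cdot))\big)
\]
is $O(\e_{2k}(t)+1/N)$, because intersecting pairs of lists have $\ka\otimes\ka$-mass $O(1/N)$. So its time integral tends to zero in $L^1(\Q)$. With $\psi=\ell(\la)$, formula~\eqref{girs} gives $H(\Q|\P)/N=h+o(1)$. With $\psi=\la f(x_e,t,\pi_e(n_t(\bo)))$, we see that the compensator of $\Gamma(f)$ is $\gamma(f)+o(1)$ in $L^1(\Q)$ for each bounded $f$. The martingale part has variance $O(1/N)$. By the Arzel\`a--Ascoli theorem, the event $F=\{\Gamma\in B_\delta(\gamma)\}$ therefore satisfies $\Q(F)\to1$. Since $h$ is bounded, the entropy inequality $-\log\P(F)\le(H(\Q|\P)+\log2)/\Q(F)$ concludes the proof.\qed

\section{Proof of Theorems~\ref{bal}--\ref{euclid}}\label{s4}
By Theorem~\ref{main}, proving an LDP amounts to showing that a sequence of deterministic problems converges. We do this by transporting plans from one network to another.

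\subsection{Reduction to plans}
For admissible finite networks $\NN_m$ with $\eta(\NN_m)\to0$, put
\[
I^-(\gamma)=\sup_{\delta>0}\liminf_mI_{\NN_m}(B_\delta(\gamma))\qquad\text{and}\qquad I^+(\gamma)=\sup_{\delta>0}\limsup_mI_{\NN_m}(B_\delta(\gamma)).
\]

\begin{proposition}\label{crit}
The large deviation lower bound holds with rate function $I^+$. If $I^+=I^-$, then the LDP holds with this function as a good rate function.
\end{proposition}
\begin{proof}
By Theorem~\ref{main}, $I^\pm$ do not change when $I_{\NN_m}$ is replaced by $J_{\NN_m}$. This gives the lower bound. Equality of the two local exponents implies the weak LDP~\cite[Theorem 4.1.11]{DZ}, and~\eqref{tight} provides exponential tightness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bal}]
A plan for $\OO$, used at every relay, is a plan for $\NN_m$ with the same cost and outcome. Hence $I^+\le\bar I_\OO$.

Conversely, take a plan for $\NN_m$ with cost at most $M$. Put $q_t=\int w(\d i)P_{i,t}$. Let $\varrho_{(\pi,t,\tau)}$ be the law of $(\la(z,\bo),\bo)$ when $e$ is drawn from $\ka(\cdot\mid\pi_e=\pi)$ and then $\bo$ from $P_{e,t}$. By balance, its marginals are $q_t$. Averaging~\eqref{fwd} over $i$ shows that this is a correlated plan for $\OO$ with the same cost and outcome. Treating rounded histories with more than $B$ calls by Markov's inequality, we get
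\[
\dep_K\le T|\Pi|(B+1)^{k(K+1)}\disc(\NN_m)+2kDTM'/B.
\]
If the discrepancy vanishes, then Proposition~\ref{reg} applies for large $m$ and gives $\bar I_\OO\le I^-$.
\end{proof}

\subsection{Maps between networks}
A \emph{map} $\Phi:\NN\to\NN'$ is given by measurable maps $\phi:Y\to Y'$ and $\psi:W\to W$. It acts on types by $\Phi e=(\psi(x_e),\pi_e,\phi(e_1),\dots,\phi(e_k))$, and it leaves $t$ and $\tau$ unchanged. Its \emph{defect} is
\[
\df(\Phi)=\sup_x\operatorname{dist}(\psi(x),x)+\|\phi_*w-w'\|+\sum_l\int w(\d i)\,\|\Phi_*\ka_{l,i}-\ka'_{l,\phi(i)}\|.
\]

\begin{proposition}\label{transfer}
Let $\la$ and $\la'$ be tilts on $\NN$ and $\NN'$, both bounded by $L$. Let $P$ solve~\eqref{fwd} for $\la$, and put
\[
\Delta=\int\mu(\d z)\int P_{e,t}(\d\bo)\,|\la(z,\bo)-\la'(\Phi z,\bo)|.
\]
Then the differences between the two costs and between the two outcomes tend to zero with $\df(\Phi)+\Delta$, uniformly for given $L$.
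\end{proposition}

Suppose that $\NN'$ is admissible. We can bound the tilt of a plan for $\NN'$ by Proposition~\ref{reg} and then take $\la=\la'\circ\Phi$. This shows that
\begin{equation}\label{pull}
I_\NN(A^\delta)\le I_{\NN'}(A)+\delta\quad\text{if $I_{\NN'}(A)\le M$ and $\df(\Phi)$ is small in terms of $\delta$ and $M$.}
\end{equation}
For the opposite direction we need continuous tilts.

\begin{proposition}\label{smooth}
If $Y$ is a compact metric space, then the tilt in Proposition~\ref{reg} can be taken to be uniformly continuous in $e$, uniformly in its other arguments.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{graphon}]
All networks satisfy (A1) with $D=\max\{3\theta,1/\theta\}$, and $\eta(\DD_m)=O(1/m)$. The relays of $\DD$ are the subsets of $[0,1]$ with one or two points. They form a compact space in the Hausdorff metric, which contains the relays of $\DD_m$. Define $\Phi_m:\DD\to\DD_m$ by rounding all coordinates up to multiples of $1/m$, with an arbitrary value for links whose two ends are rounded to the same node. Three independent uniform points have distinct roundings with probability $1-O(1/m)$, and in that case the roundings form a uniform triple of distinct nodes. The same holds for the third point when the other two are fixed and have distinct roundings. Thus $\df(\Phi_m)=O(1/m)$, and~\eqref{pull} gives $\bar I_\DD\le I^-$.

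Conversely, approximate a plan for $\DD$ as in Proposition~\ref{smooth}, and restrict its tilt to the types of $\DD_m$. Since $\Phi_me\to e$ for $\ka$-a.e.\ $e$, we have $\Delta\to0$ in Proposition~\ref{transfer}. This gives $I^+\le\bar I_\DD$, and Proposition~\ref{crit} applies.
\end{proof}

\subsection{Vanishing range}
Let $\Phi_N:\CC_{r_N}\to\EE_N$ be the map that sends each relay in the cell $A_i$ to $y_i$ and does not move the transmitters.

\begin{proposition}\label{fold}
For a suitable $D$, the networks $\CC_r$ and $\EE_N$ are admissible for small $r$ and large $N$. Moreover, the following statements hold.
\begin{enumerate}
\item We have $\eta(\EE_N)\to0$ and $\df(\Phi_N)\to0$.
\item There are maps $\Psi_{N,r}:\CC_{r_N}\to\CC_r$ with $\lim_{r\downarrow0}\limsup_N\df(\Psi_{N,r})=0$. For fixed $r$, the distance between $\Psi_{N,r}e$ and $\Psi_{N,r}\Phi_Ne$ tends to zero uniformly outside a set of types of vanishing mass.
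\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Part (1) and~\eqref{pull} give $I\le I^-$. Now suppose that $I(\gamma)<\infty$ and let $\delta>0$. By Proposition~\ref{smooth}, there are arbitrarily small $r$ for which $\CC_r$ has a plan with outcome in $B_\delta(\gamma)$, cost at most $I(\gamma)+\delta$, and a continuous tilt $\la\le L_*$. The bound $L_*$ does not depend on $r$. By part (2) and Proposition~\ref{transfer}, we can fix $r$ so small that passing to the tilt $\la\circ\Psi_{N,r}$ on $\CC_{r_N}$ changes cost and outcome by at most $\delta$ for all large $N$. Restrict this tilt to the types of $\EE_N$, and apply Proposition~\ref{transfer} to $\Phi_N$. Here $\Delta\to0$, by part (2) and the continuity of $\la$. Thus $\limsup_NI_{\EE_N}(B_{3\delta}(\gamma))\le I(\gamma)+2\delta$. It follows that $I^+\le I$, and Proposition~\ref{crit} applies.
\end{proof}

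\subsection{Light traffic}
\begin{proof}[Proof of Theorem~\ref{light}]
Put $\Lambda=\log(1/\theta)$, and let $S_t$ be the number of requests accepted up to time $t$. We first bound the probability from above. The process $S$ has intensity at most $N\theta$, and at most $2S_t$ links carry a call. A request is frustrated only if its first link and one other link on its list carry a call. So frustration has intensity at most $8N\theta(S_{t-}/N)^p$.

For $j\ge1$, let $R_j$ count the frustrated requests that arrive while $S_{t-}<jN/\Lambda$. Put $y=\max\{1,(\Lambda/j)^p/\theta\}$. The exponential supermartingale of the two counting processes gives $\E[\theta^{-S_T}y^{R_j}]\le\exp(9NT)$. Hence the probability that $j-1\le\Lambda S_T/N<j$ and that at least $aN$ requests are frustrated is at most
\[
\exp\big(-N[a\Lambda+pa\log\Lambda+(j-1)-pa\log j-9T]\big).
\]
Summing over $j$ proves the upper bound.

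For the lower bound, fix $t_0\in(0,T]$ with $g_0=G((t_0,\infty])>0$. In $\DD_m$, let $H$ be the set of links that meet a fixed set of $\lceil m/\Lambda\rceil$ nodes. In the exchangeable network, let $H$ be any set of $\lceil N/\Lambda\rceil$ links. In both cases $|H|\le3N/\Lambda$ for large $N$. Consider the event that, during $(0,t_0/2]$, each link of $H$ is the first link of exactly $C$ requests, all with holding time above $t_0$, and that no other request arrives. Its probability is
\[
\exp(-N\theta t_0/2)\Big(\frac{(\theta g_0t_0/2)^C}{C!}\Big)^{|H|}\ge\exp(-cN),
\]
where $c$ does not depend on $\theta$. On this event, all links of $H$ are full during $(t_0/2,t_0]$. In this period, a request is frustrated if its first link and one other link on its list lie in $H$. In $\DD_m$, the second condition follows from the first. So in both cases such requests arrive at rate at least $N\theta\Lambda^{-p}/2$, independently of the past. By Stirling's formula, at least $aN$ of them arrive with probability at least $\exp(-N[a\Lambda+pa\log\Lambda+O(1)])$.
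\end{proof}

\section{Proofs of supporting results for Theorems~\ref{bal}--\ref{euclid}}\label{s5}
\subsection{Transport of plans}
\begin{proof}[Proof of Proposition~\ref{transfer}]
Let $P'$ solve~\eqref{fwd} for $\la'$, and put $U_t=\int w(\d i)\|P_{i,t}-P'_{\phi(i),t}\|$. In the equation for $P_{i,t}$, replace first $\la$ by $\la'\circ\Phi$, then $P_{e,s}$ by $P'_{\Phi e,s}$, and finally $\Phi_*\ka_{l,i}$ by $\ka'_{l,\phi(i)}$. The result is the equation for $P'_{\phi(i),t}$. Adding the three errors and using~\eqref{load}, we obtain
\[
U_t\le2k\Delta+2kLD\int_0^tU_s\,\d s+2LT\df(\Phi).
\]
By Gronwall's inequality, $\sup_tU_t$ tends to zero with $\df(\Phi)+\Delta$. Now make the same three replacements in the cost and in the outcome. For the first, use that $\ell$ is uniformly continuous on $[0,L]$. For the third, use that $\|\Phi_*\ka-\ka'\|\le D\df(\Phi)$ and that $\psi$ moves points by at most $\df(\Phi)$.
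\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
Apply Proposition~\ref{reg} with $\delta/2$. Finite sums of products $f_1(e)f_2(t,\tau,\bo)$, with $f_1$ continuous and $f_2$ bounded and measurable, are dense in $L^1(\mu(\d z)P_{e,t}(\d\bo))$. Approximate the tilt by such a sum, truncate the sum to $[0,L_*]$, and apply Proposition~\ref{transfer} to the identity map. The outcome moves by little in total variation, since no location is changed.
\end{proof}

\subsection{Proof of Proposition~\ref{fold}}
In $\CC_r$ we have
\[
\ka_{l,y}(\d e)=\rho(x)g_r(x-y)\,\d x\,\varpi(\d\pi)\prod_{l'\ne l}g_r(x-e_{l'})\,\d e_{l'}.
\]
Its mass lies between $\min\rho$ and $\max\rho$, so $\CC_r$ is admissible.

For part (1), write $r=r_N$. In $\EE_N$, the measure $\ka_{l,y_i}$ gives a list of distinct relays the weight
\[
\frac{\rho(x)g_r(x-y_i)}{Z(x)}\,\d x\,\varpi(\d\pi)\prod_{l'\ne l}\frac{g_r(x-e_{l'})}N,
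\]
where $Z(x)$ is the sum of $\prod_l(g_r(x-e_l)/N)$ over all lists of distinct relays. Since $s_N=o(r)$ and $g$ is uniformly continuous with compact support,
\[
\sup_x\sum_j\Big|\frac{g_r(x-y_j)}N-\int_{A_j}g_r(x-y)\,\d y\Big|\to0\quad\text{and}\quad\max_i\sup_{y\in A_i}\int|g_r(x-y)-g_r(x-y_i)|\,\d x\to0.
\]
The cells have volume $1/N$, so $s_N=o(r)$ also forces $Nr^d\to\infty$. Hence $g_r/N\to0$ uniformly. It follows that lists with a repeated relay are negligible, that $Z\to1$ uniformly, and that $\eta(\EE_N)=O(1/(Nr^d))$. It also follows that, for $y\in A_i$, the image of $\ka_{l,y}$ under $\Phi_N$ is uniformly close to $\ka_{l,y_i}$ in total variation. This proves the admissibility of $\EE_N$. Since $\Phi_N$ sends the Lebesgue measure to the uniform measure on the relays, it also proves part (1).

For part (2), cut $W$ into cubes of side $s=1/\lceil r^{-1/2}\rceil$. Into each cube $Q$, pack a maximal grid of small cubes of side $sr_N/r$. Let $\psi$ map each small cube onto $Q$ by a translation and a dilation with factor $r/r_N$. On the uncovered part, whose volume vanishes as $N\to\infty$, let $\psi$ be the identity. Define $\Psi_{N,r}$ by $\phi=\psi$. Then $\psi$ moves points by at most $\sqrt d\,s$, and $\|\psi_*w-w\|\to0$.

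Suppose that $g$ is supported in the ball of radius $R$, and that $y$ lies in a small cube at distance more than $2Rr_N$ from its boundary. Under $\ka_{l,y}$, the transmitter and all relays then lie in that small cube. By scaling, the image of $\ka_{l,y}$ is the kernel of $\CC_r$ at $\psi(y)$, except that $\rho$ is evaluated at another point of $Q$. The remaining points $y$ have volume $O(r/s)+o(1)=O(\sqrt r)+o(1)$. Since $\rho$ is uniformly continuous, this proves the claim on the defect.

Finally, fix $r$. The points that are uncovered or within distance $s_N$ of the boundary of a small cube have vanishing volume, because $s_N=o(r_N)$. By~\eqref{load}, the types that contain such a relay have vanishing mass. For every other type, $\Phi_N$ moves each relay by at most $s_N$ within its small cube. So the images under $\psi$ differ by at most $s_Nr/r_N$, which tends to zero.\qed

\begin{thebibliography}{99}
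\bibitem{AAPR} A.~Agazzi, L.~Andreis, R.~I.~A. Patterson, and D.~R.~M. Renger. Large deviations for Markov jump processes with uniformly diminishing rates. arXiv:2102.13040.
\bibitem{BM} A.~Basak and S.~Mukherjee. Universality of the mean-field for the Potts model. \emph{Probab. Theory Related Fields}, 168:557--600, 2017.
\bibitem{BH} F.~G.~S.~L. Brand\~ao and A.~W. Harrow. Product-state approximations to quantum states. \emph{Comm. Math. Phys.}, 342:47--80, 2016.
\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 299:396--450, 2016.
\bibitem{CV} S.~Chatterjee and S.~R.~S. Varadhan. The large deviation principle for the Erd\H os--R\'enyi random graph. \emph{European J. Combin.}, 32:1000--1017, 2011.
\bibitem{CH} J.-P. Crametz and P.~J. Hunt. A limit result respecting graph structure for a fully connected loss network with alternative routing. \emph{Ann. Appl. Probab.}, 1:436--444, 1991.
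\bibitem{DSZ} D.~A. Dawson, A.~Sid-Ali, and Y.~Q. Zhao. Propagation of chaos and large deviations in mean-field models with jumps on block-structured networks. arXiv:2012.02870.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, New York, second edition, 1998.
\bibitem{DRW} P.~Dupuis, K.~Ramanan, and W.~Wu. Large deviation principle for finite-state mean field interacting particle systems. arXiv:1601.06219.
\bibitem{GHK} R.~J. Gibbens, P.~J. Hunt, and F.~P. Kelly. Bistability in communication networks. In \emph{Disorder in Physical Systems}. Oxford University Press, 1990.
\bibitem{GM93} C.~Graham and S.~M\'el\'eard. Propagation of chaos for a fully connected loss network with alternate routing. \emph{Stochastic Process. Appl.}, 44:159--180, 1993.
\bibitem{GM1} C.~Graham and S.~M\'el\'eard. An upper bound of large deviations for a generalized star-shaped loss network. \emph{Markov Process. Related Fields}, 3:199--223, 1997.
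\bibitem{GM2} C.~Graham and S.~M\'el\'eard. A large deviation principle for a large star-shaped loss network with links of capacity one. \emph{Markov Process. Related Fields}, 3:475--492, 1997.
\bibitem{HJ} C.~Hirsch and B.~Jahnel. Large deviations for the capacity in dynamic spatial relay networks. arXiv:1712.03763.
\bibitem{HJP} C.~Hirsch, B.~Jahnel, and R.~Patterson. Space-time large deviations in capacity-constrained relay networks. arXiv:1609.06856.
\bibitem{Jac} J.~Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete}, 31:235--253, 1975.
\bibitem{JKR} V.~Jain, F.~Koehler, and A.~Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. arXiv:1808.07226.
\bibitem{Leo} C.~L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}, pages 429--465. Springer, 2012.
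\bibitem{Mac} J.~MacLaurin. Large deviations of mean-field jump-Markov processes on structured sparse disordered graphs. arXiv:2410.13682.
\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.}, 19:385--403, 2008.
\bibitem{OT} S.~Olesker-Taylor. Metastability in loss networks with dynamic alternative routing. arXiv:2008.08691.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proceedings of SODA}, 2012.
\bibitem{RM} D.~Rutten and D.~Mukherjee. Mean-field analysis for load balancing on spatial graphs. arXiv:2301.03493.
\end{thebibliography}
\end{document}
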